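# Flux-controlled measurement of a many-qubit Majorana parity without exponential loss of signal

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Random Access Majorana Memory measures the joint parity of $N$ topological qubits through a frequency shift that is exponentially small in $N$. We show that the same register, with one more compensating flux, can be read out in a time $N^{1/2+o(1)}$. A flux sweep that reverses the Josephson energy splits the wave packet of the superconducting phase and rejoins the halves on the opposite side of the circle. The transmon is left with zero or one plasmon, according to the joint parity. The T-junctions, which cause the exponential loss in static readout, supply the double-well potential, and their tunnel couplings need not be matched. Errors in the sweep can falsify the outcome but cannot disturb a stored state of definite parity. We also show that no static flux setting gives a ground-state parity splitting larger than order $1/N$. The results are proved for the coupled Hamiltonian of the transmon and all $N$ junctions.

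---

Quantum error correction relies on measuring products of many Pauli operators. For qubits stored in Majorana zero modes such a product is a fermion parity, which one may hope to measure in a single operation. Hyart *et al.* [1] designed a circuit for this purpose, the Random Access Majorana Memory (RAMM), building on the top-transmon [2] and on Aharonov-Casher readout [3,4]. It holds $N$ topological qubits between the two plates of a transmon, the bus and the ground. The joint parity of any selection of them shifts the transmon levels, and all control is by magnetic fluxes.

The size of this register is limited by its signal. Appendix C of Ref. [1] finds that each qubit reduces the parity-dependent shift by a constant factor,

$$
\Delta_\pm=\delta_\pm\left[1+2\cos^2(e\Phi_0/2\hbar)\right]^{-N/2}<2^{-N/2}\,\delta_\pm . \tag{1}
$$

Here $\delta_\pm$ is the charge dispersion of the transmon and $\Phi_0<h/4e$ is the flux through its split junction. The loss arises because each measured pair of Majoranas includes one that is spread over three islands.

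Later designs based on Coulomb-blockaded islands [5,6] have the same difficulty. Their cotunneling signal contains one small factor for each island in the measurement loop, and error correction for that hardware is accordingly compiled into one- and two-qubit measurements [7]. Work on dispersive readout [8,9], on Landau-Zener readout [10], and most recently on the top-transmon itself [11] concerns a few Majoranas at a time. We know of no direct measurement of an $N$-qubit Majorana parity whose cost has been shown to be polynomial in $N$.

Here we give one. Instead of waiting for the phase of the bus to tunnel by $2\pi$, we carry it around the circle in a moving double well. Two of the ingredients are known. Splitting and merging a trap converts a relative phase into a vibrational excitation, as proposed for atoms by Hänsel *et al.* [12]. Andreev levels produce a double well in a frustrated SQUID [13,14]. What we add is that the junctions of the RAMM always produce the required potential, and a proof that the conversion takes sublinear time although all $N$ junctions take part in the motion.

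Section I describes the circuit and bounds the signal of static readout. Section II presents the sweep and the main result, Sec. III treats control errors, and Sec. IV compares with other methods. The proofs are in the Appendices.

## I. Exact description of the readout circuit

**Hamiltonian.** We start from the readout Lagrangian of Ref. [1], Appendix C, in which each small island is phase-locked either to the bus or to the ground. The bus has phase $\phi$, capacitance $\mathcal C$, charging energy $E_C=e^2/2\mathcal C$ and Josephson energy $E_J=E_J(0)\cos(e\Phi_0/\hbar)$. Its offset charge is set to zero, as in Ref. [1].

We make one change. A flux $-\Phi_0/2$ is applied to the loop between the split junction and the first qubit, which cancels the Aharonov-Bohm phases $\pm e\Phi_0/2\hbar$ at the T-junctions.

Each qubit has one T-junction that connects bus and ground. Its three Majoranas form a pseudospin, with Pauli matrices $X_n,Y_n,Z_n$, and one further Majorana $\Gamma_n$ that commutes with the pseudospin (Appendix A). With $\hbar=1$ and $p=-i\partial_\phi$, the Hamiltonian is

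$$
H(\lambda)=Kp^2-N\lambda\cos\phi-\sum_{n=1}^N\left[h_nZ_n+b_n\cos(\phi/2)\,X_n\right], \tag{2}
$$

where $K=4E_C$ and $\lambda=E_J/N$. The tunnel couplings $h_n,b_n$ may differ from junction to junction. The choice made in Ref. [1] is $h_n=E_M$, $b_n=\sqrt2E_M$.

The constraint between charge and fermion parity [15] becomes

$$
\psi(\phi+2\pi)=\mathcal P\,\Pi\,\psi(\phi),\qquad \Pi=\prod_nZ_n,\qquad \mathcal P=\prod_n i\gamma_{n0}\Gamma_n , \tag{3}
$$

where $\gamma_{n0}$ is the Majorana at the free end of the $n$-th measurement island. When the junctions are in their ground states, $\mathcal P$ is the multi-qubit parity of Ref. [1]. The measured Pauli product is selected as in that work, by moving Majoranas to the measurement islands beforehand.

Each qubit adds capacitance to the bus, so we write

$$
K=\kappa/N,\qquad \kappa=\frac{2e^2}{\mathcal C/N}, \tag{4}
$$

and regard $\kappa$ as fixed when $N$ grows.

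**Absence of back-action.** The stored information enters Eqs. (2) and (3) only through $\mathcal P$. The Hilbert space is therefore $\bigoplus_{\mathcal P=\pm1}\mathcal K_{\mathcal P}\otimes\mathcal L_{\mathcal P}$, where $\mathcal K_{\mathcal P}$ describes the phase and the pseudospins and $\mathcal L_{\mathcal P}$ holds the stored states of parity $\mathcal P$.

Any evolution generated by $\phi$, $p$ and the pseudospins acts as the identity on $\mathcal L_{\mathcal P}$. This remains true if they are coupled to an environment. A stored state of definite parity is thus left exactly unchanged, even if junctions are excited. This is an instance of Akhmerov's observation [16] that a Majorana encoding survives local excitations.

**Limit on static readout.** Let $E^{\pm}$ be the ground-state energies for $\mathcal P=\pm1$. For any fluxes and any offset charge,

$$
|E^+-E^-|\le E_C=\kappa/4N . \tag{5}
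$$

The proof is a twist argument of the Lieb-Schultz-Mattis type [17]. Multiply the ground state of one sector by $e^{\pm i\phi/2}$. Both resulting states obey the boundary condition of the other sector, and their potential energy is unchanged. Their kinetic energy, averaged over the two signs, is higher by $K/4=E_C$. The variational principle then gives Eq. (5).

Even if the factor in Eq. (1) were removed, accumulating a phase of order unity from the ground-state splitting would take a time of order $N$.

## II. Parity measurement by a flux sweep

We choose the energy unit and a number $m$ such that $1\le h_n,b_n\le m$. We take $E_J(0)=N\Lambda$ with $\Lambda>m^2/4$. Raising $\Phi_0$ from $0$ to $h/2e$ then lowers $\lambda$ from $\Lambda$ to $-\Lambda$. The symbols $c,C$ denote positive constants that depend only on $m$ and $\Lambda$, and on any subscripts shown. They may change from line to line.

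**Splitting of the potential well.** Put $x=\cos\phi$. Junction $n$ has ground-state energy $-\epsilon_n$, with $\epsilon_n^2=h_n^2+b_n^2(1+x)/2$. The phase sees the potential

$$
V=N[v(x)-\lambda x],\qquad v=-\frac1N\sum_n\epsilon_n,\qquad v''=\frac1N\sum_n\frac{b_n^4}{16\epsilon_n^3}>0 . \tag{6}
$$

Whatever the tunnel couplings, $V$ is strictly convex in $x$. It has a unique minimum $x_*=\cos\phi_*$, which moves continuously with $\lambda$. The minimum leaves $x=1$ at $\lambda_+$ and reaches $x=-1$ at $\lambda_-$, where

$$
\lambda_+=-\frac1N\sum_n\frac{b_n^2}{4\sqrt{h_n^2+b_n^2}},\qquad \lambda_-=-\frac1N\sum_n\frac{b_n^2}{4h_n}. \tag{7}
$$

In terms of $\phi$, the well at $0$ splits into two wells at $\pm\phi_*$. These travel in opposite directions and merge at $\pi$. The phase never has to tunnel.

**Interference.** The reflection $\phi\to-\phi$ commutes with $H(\lambda)$. Call its eigenvalue $\rho$. Equation (3) implies

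$$
\psi(2\pi-\phi)=\rho\,\mathcal P\,\Pi\,\psi(\phi). \tag{8}
$$

The initial state has $\rho=+1$, and unexcited junctions at $\phi=\pi$ have $\Pi=+1$. The final state is then even about $\pi$ if $\mathcal P=+1$ and odd if $\mathcal P=-1$. An adiabatic sweep should leave zero plasmons in the first case and one plasmon in the second.

**Main result.** This picture needs justification at large $N$. The junctions contribute to the inertia of the phase at the same order in $N$ as the capacitance does, and the gap closes at $\lambda_\pm$ as $N\to\infty$. Define

$$
d(\lambda)=\min_\pm|\lambda-\lambda_\pm|,\qquad G(\lambda)=\sqrt{\kappa\, d(\lambda)}+(\kappa^2/N)^{1/3}. \tag{9}
$$

*There is a $\kappa_0>0$, depending only on $m$ and $\Lambda$, such that the following holds for $\kappa\le\kappa_0$, for every $N\ge1$ and for all tunnel couplings in $[1,m]$.*

*(i) For $|\lambda|\le\Lambda$ and either parity, the lowest level with $\rho=+1$ in $\mathcal K_{\mathcal P}$ is nondegenerate. It lies at least $cG(\lambda)$ below the other levels with $\rho=+1$.*

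*(ii) At $\lambda=\Lambda$ this level is the ground state for both parities. At $\lambda=-\Lambda$ it is the ground state for $\mathcal P=+1$. For $\mathcal P=-1$ it is the first excited state, a single plasmon of energy*

$$
\omega=\sqrt{2\kappa(\Lambda+\lambda_-)}\,[1+o(1)], \tag{10}
$$

*where the correction vanishes as $\kappa\to0$, uniformly in $N$.*

*(iii) For every integer $k\ge1$ and every $\eta\in(0,1)$ there is a monotonic sweep from $\Lambda$ to $-\Lambda$, the same for both parities, of duration*

$$
T\le C_{k,\kappa}\,N^{1/2}\left(N^{1/2}/\eta\right)^{1/k}. \tag{11}
$$

*It carries the initial level of (ii) into the final one, up to a phase and an error of norm at most $\eta$.*

Statements (i) and (ii) are proved in Appendices B and C, and (iii) in Appendix D. The exponent $1/3$ in Eq. (9) is familiar from finite-size scaling in the Dicke model [18]. Here it is a rigorous bound for unequal couplings.

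The signal (10) is bounded below independently of $N$. Since $k$ is arbitrary, it is produced in a time $N^{1/2+o(1)}$ at fixed $\eta$. The condition $\kappa\le\kappa_0$ only asks for enough capacitance per qubit, which a shunt capacitor can provide.

**Detection.** The plasmon can be transferred to one conventional qubit that couples to the bus voltage. Appendix E shows that this takes a further time of at most $C_\kappa\max(N^{1/2},1/\eta)$, with error $\eta$. The detector then ends in its excited state for $\mathcal P=-1$ and in its ground state for $\mathcal P=+1$. The scaling of Eq. (11) with $N$ therefore holds for the sweep and the transfer together.

## III. Control requirements

**Calibration.** The sweep slows down where the gap is small, as in local adiabatic evolution [19]. Its schedule depends on the $2N$ tunnel couplings only through the two numbers $\lambda_\pm$. A schedule that uses no information beyond the range $[1,m]$ also works, in a time $N^{1+o(1)}$ (Appendix D). The detector has to be tuned to $\omega$.

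**Broken reflection symmetry.** Suppose that during the sweep the Aharonov-Bohm phases deviate from zero by at most $\zeta$, and that the split junction has relative asymmetry at most $\zeta$. Suppose also that the offset charge is at most $q$ in magnitude, including any part induced by the changing flux [20]. These errors may depend on time. They increase the error norm in (iii) by at most

$$
C_{k,\kappa}\,T\left(N\zeta+N^{-1/2}q/e\right), \tag{12}
$$

as shown in Appendix D. It suffices to have $\zeta\lesssim N^{-3/2-o(1)}$ and $q/e\lesssim N^{-o(1)}$. No quantity needs exponential precision.

**Repetition.** By Sec. I these errors cannot alter a stored state of definite parity. After the flux is reset and the circuit has relaxed, the measurement can be repeated. If each run is correct with probability at least $2/3$, a majority vote over independent runs has an error that is exponentially small in their number.

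## IV. Discussion

The readout of Ref. [1] gives a signal below $2^{-N/2}\delta_\pm$, and no static flux setting can raise the ground-state splitting above $\kappa/4N$. The flux sweep produces an energy difference of order unity in sublinear time. It keeps the features that motivated the RAMM: control by fluxes, arbitrary choice of the measured Pauli product, and no ancilla qubits for encoding the syndrome.

A large parity can also be assembled from two-qubit operations with a cat state of ancillas [21], and such a circuit can have smaller depth. It needs of order $N$ ancillas and operations that act on the data qubits. The sweep is one collective operation with one detector, and its control errors affect only the outcome.

The result has three limitations. First, it holds within the circuit model of Ref. [1]. Quasiparticle poisoning and residual phase slips of the locked islands remain as sources of storage errors. Second, we have not computed $\kappa_0$. The proof needs a plasma frequency below the excitation energy of the T-junctions, which is the opposite of the ordering in the parameter estimates of Ref. [1]. Third, we have not shown that the exponent $1/2$ is optimal.

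## Appendix A: Pseudospin description of the T-junctions

Two of the three T-junctions in each qubit join only islands that are locked to the ground. They do not depend on $\phi$ and decouple. The third joins a Majorana $\gamma_1$ on the measurement island to two grounded Majoranas $\gamma',\gamma''$. We omit the index $n$. With the Aharonov-Bohm phases compensated, the junction Hamiltonian is

$$
i\cos(\phi/2)\,\gamma_1(E'\gamma'+E''\gamma'')+iE\,\gamma'\gamma''=ib\cos(\phi/2)\,\gamma_1\gamma_2+ih\,\gamma_2\gamma_3 . \tag{A1}
$$

Here $b=(E'^2+E''^2)^{1/2}$, $h=|E|$, and $\gamma_2,\gamma_3$ are orthogonal combinations of $\gamma',\gamma''$. Define

$$
X=-i\gamma_1\gamma_2,\qquad Z=-i\gamma_2\gamma_3,\qquad \Gamma=-i\gamma_1\gamma_2\gamma_3 . \tag{A2}
$$

The operators $X$ and $Z$ anticommute and square to one. The Majorana operator $\Gamma$ commutes with both. This gives Eq. (2).

One has $\gamma_1=\Gamma Z$ and $\gamma_3=\Gamma X$. The fermion parity of the bus is therefore $\prod_ni\gamma_{n0}\gamma_{n1}=\mathcal P\Pi$, which gives Eq. (3). The zero mode at $\phi=0$ is

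$$
(h\gamma_1+b\gamma_3)/\epsilon=\Gamma\,(hZ+bX)/\epsilon ,
$$

which equals $\Gamma$ in the junction ground state. This identifies $\mathcal P$ with the parity of Ref. [1].

A state with given $\rho$ and $\mathcal P$ is determined by its values on $[0,\pi]$. The quadratic form of $H$ in that sector is defined on functions with square-integrable derivative that satisfy

$$
\psi(0)=\rho\,\psi(0),\qquad \psi(\pi)=\rho\,\mathcal P\,\Pi\,\psi(\pi). \tag{A3}
$$

Appendices B and C treat all four sectors together.

## Appendix B: Spectrum of the phase alone

Let $W=V-V_{\min}$. Consider $H_s=Kp^2+W$ on $[0,\pi]$, with a Dirichlet condition at $0$ if $\rho=-1$, a Dirichlet condition at $\pi$ if $\rho\mathcal P=-1$, and Neumann conditions otherwise. Call its lowest eigenvalues $e_0<e_1$ and its normalized real eigenfunctions $f_0,f_1$. We show that for $\kappa\le1$

$$
0\le e_0<e_1\le CG,\qquad e_1-e_0\ge cG . \tag{B1}
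$$

Note that $K\le G\le C\sqrt\kappa$. We write $\asymp$ for equality up to factors between $c$ and $C$.

### 1. Shape of the potential

Put $s=x-x_*$ and $y=|\phi-\phi_*|$, with $\phi_*\in[0,\pi]$. Since $v''\asymp1$, Taylor's formula gives

$$
W\asymp N(\mu|s|+s^2),
$$

where $\mu$ is the distance of $\lambda$ from the interval $[\lambda_-,\lambda_+]$. Also

$$
|s|=2\sin(y/2)\,\sin[(\phi+\phi_*)/2]\asymp y\,(\sin\phi_*+y).
$$

If $\mu>0$, then $\sin\phi_*=0$ and $\mu=d$. If $\mu=0$, then $\lambda=v'(x_*)$, so that $\sin^2\phi_*=(1-x_*)(1+x_*)\asymp d$. In both cases

$$
W\ge cNs^2,\qquad W\asymp N(d\,y^2+y^4). \tag{B2}
$$

Set $\ell=\sqrt{K/G}\le1$ and $u=(\phi-\phi_*)/\ell$. Then $H_s/G=-\partial_u^2+\tilde W$, with

$$
\tilde W\asymp\frac{\kappa d}{G^2}\,u^2+\frac{\kappa^2}{NG^3}\,u^4 .
$$

By Eq. (9) both coefficients are at most $1$, and one of them is at least $1/8$. Hence

$$
c(u^2-1)\le\tilde W\le C(u^2+u^4). \tag{B3}
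$$

The range of $u$ contains $[0,1]$ or $[-1,0]$. Two trial functions supported there give $e_1\le CG$.

### 2. The gap

Normalize $f_0,f_1$ in the variable $u$ and put $g=(e_1-e_0)/G$. By Eq. (B3) their second moments are bounded. There is thus a constant $L$ such that each has norm at most $1/4$ outside the part $I$ of its domain where $|u|\le L$.

On $I$ the potential is bounded. By Gronwall's inequality, a solution of $z''=(\tilde W-e_0/G)z+j$ satisfies

$$
\|z\|_I\le C\left(|z(0)|+|z'(0)|+\|j\|\right). \tag{B4}
$$

Let $\mathbf v_i=(f_i(0),f_i'(0))$ be the Cauchy data at $u=0$. Applying Eq. (B4) to $f_0$ gives $|\mathbf v_0|\ge c$.

The Wronskian $f_0f_1'-f_1f_0'$ vanishes at the end of the domain and has derivative $-gf_0f_1$. Its modulus is therefore at most $g$. If $\alpha\mathbf v_0$ is the orthogonal projection of $\mathbf v_1$ on $\mathbf v_0$, it follows that $|\mathbf v_1-\alpha\mathbf v_0|\le Cg$.

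Now apply Eq. (B4) to $z=f_1-\alpha f_0$, for which $j=-gf_1$. This gives $\|z\|_I\le Cg$. Orthonormality, on the other hand, gives

$$
\|z\|_I\ge\sqrt{1+\alpha^2}-\tfrac14(1+|\alpha|)>\tfrac12 .
$$

Hence $g\ge c$, which completes the proof of Eq. (B1).

### 3. The ends of the sweep

At $\lambda=\pm\Lambda$ we have $d\ge c$ and $W=N[d\,y^2/2+O(y^4)]$. Let $\kappa\to0$, with $N$ and the couplings varying arbitrarily. The range of $|u|$ tends to the half-line, and $\tilde W\to u^2/2$ uniformly on bounded sets.

By Eqs. (B1) and (B3), $f_0$ and $f_1$ have bounded kinetic energy and second moment. Along subsequences they therefore converge in norm to orthonormal eigenfunctions of the half-line oscillator. Truncated oscillator states, used as trial functions, show that the limits are the lowest two. Thus

$$
e_j=\Omega\left[n_j+\tfrac12+o(1)\right],\qquad \Omega=\sqrt{2\kappa d}, \tag{B5}
$$

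uniformly in $N$. Here $(n_0,n_1)=(0,2)$ if the condition at the well is Neumann, and $(1,3)$ if it is Dirichlet. The Neumann case is $\rho=+1$ at $\lambda=\Lambda$, and $\rho\mathcal P=+1$ at $\lambda=-\Lambda$.

## Appendix C: Spectrum of the full circuit

### 1. Rotating frame

Let $U=\prod_n e^{-i\theta_nY_n/2}$, with $\tan\theta_n=(b_n/h_n)\cos(\phi/2)$. Since $U(\pi)=1$, the conditions (A3) are preserved. The transformed Hamiltonian is the quadratic form

$$
Q=V_{\min}+W+K(p-A)^2+D, \tag{C1}
$$

with

$$
D=\sum_n\epsilon_n(1-Z_n),\qquad A=-\sin(\phi/2)\sum_n\frac{b_nh_n}{4\epsilon_n^2}\,Y_n .
$$

Let $\nu=\sum_n(1-Z_n)/2$ count the excited junctions, so that $D\ge2\nu$.

For real $a_n$ let $S=\sum_na_n\sigma_n$, where $\sigma_n$ de-excites junction $n$. The Cauchy-Schwarz inequality gives $S^\dagger S\le|a|^2\nu$, with $|a|^2=\sum_n a_n^2$. Also $[S,S^\dagger]=\sum_na_n^2Z_n\le|a|^2$. Hence $(\sum_na_nY_n)^2\le4|a|^2(\nu+1)$.

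The operator $A^2$ is a smooth function of $x$, because $\sin^2(\phi/2)=(1-x)/2$. It follows that

$$
A^2,\quad(\partial_\phi A)^2,\quad\pm\partial_x(A^2)\ \le\ CN(\nu+1). \tag{C2}
$$

The term $KA^2$ is thus of order $\kappa$. At large $N$ this exceeds the smallest gap, so it cannot be treated as an error. We include it exactly at the bottom of the well.

### 2. The dressed junction state

Let $F(x)=D+KA^2$, and let $w$ be the lowest eigenvalue of $F(x_*)$. The trial state $\nu=0$ gives $0\le w\le C\kappa$. We take $\kappa$ small enough that $w<1$.

Since $F\ge2\nu$, the second eigenvalue is at least $2$, and so is every eigenvalue with $\Pi=-1$. As $F$ commutes with $\Pi$, its ground state $\Xi$ at $x_*$ is unique and has $\Pi=+1$. The operator $A$ anticommutes with $\Pi$, so $\langle\Xi,A(\phi)\Xi\rangle=0$ for all $\phi$.

With $M=F(x_*)-w$ we have

$$
M\ge1-|\Xi\rangle\langle\Xi|,\qquad \nu+1\le2(M+1),\qquad\langle\Xi,\nu\,\Xi\rangle\le C\kappa . \tag{C3}
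$$

Next we compare $F(x)$ with $F(x_*)$. One has $\epsilon_n(x)\ge(1-\vartheta)\epsilon_n(x_*)$, where $\vartheta=\min\{C|s|,\,1-1/(\sqrt2m)\}$. Together with Eq. (C2) this gives

$$
F(x)\ge(1-\vartheta)(M+w)-C\kappa|s|(M+1).
$$

For small $\kappa$ we obtain the first of the inequalities

$$
F(x)-w\ge cM-C\kappa|s|,\qquad \langle\Xi,[F(x)-w]\,\Xi\rangle\le C\kappa|s| . \tag{C4}
$$

The second follows from $|\epsilon_n(x)-\epsilon_n(x_*)|\le C|s|$ and Eqs. (C2) and (C3). By Eq. (B2), the error term obeys

$$
\kappa|s|\le\tfrac12\sqrt\kappa\,(Ns^2+K)\le C\sqrt\kappa\,(W+K). \tag{C5}
$$

### 3. The cross term

Write $\psi(\phi)=\chi(\phi)\,\Xi+\xi(\phi)$, with $\xi(\phi)\perp\Xi$. By Eq. (A3), $\chi$ obeys the Dirichlet conditions of Appendix B. Conversely, $\chi\Xi$ is admissible for every such $\chi$. Because $\langle\Xi,A\Xi\rangle=0$,

$$
\langle p\psi,A\psi\rangle=\langle p\psi,A\xi\rangle+\langle p\xi,\chi A\Xi\rangle .
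$$

Integrate the last term by parts. The boundary term at $0$ vanishes because $A(0)=0$. At $\pi$ there are two cases. If $\rho\mathcal P=-1$, then $\chi(\pi)=0$. If $\rho\mathcal P=+1$, then $\xi(\pi)$ has $\Pi=+1$ while $A\Xi$ has $\Pi=-1$. So this boundary term vanishes too, and

$$
\langle p\xi,\chi A\Xi\rangle=\langle\xi,\,(p\chi)A\Xi-i\chi(\partial_\phi A)\Xi\rangle .
$$

Equations (C2) and (C3) give

$$
\|\xi\|\le\|M^{1/2}\psi\|,\qquad \|A\xi\|\le C\sqrt N\,\|M^{1/2}\psi\|,\qquad \|A\Xi\|,\ \|(\partial_\phi A)\Xi\|\le C\sqrt N .
$$

Using $K\sqrt N=\sqrt{\kappa K}$, we find

$$
2K|\langle p\psi,A\psi\rangle|\le C\sqrt\kappa\left(\|M^{1/2}\psi\|^2+K\|p\psi\|^2+K\|\psi\|^2\right). \tag{C6}
$$

### 4. Two-sided bounds

Let $E_*=V_{\min}+w$, $\delta=C\sqrt\kappa$, and $Q_s[\psi]=K\|p\psi\|^2+\langle\psi,W\psi\rangle$. For small $\kappa$, Eqs. (C4)–(C6) combine into

$$
Q[\psi]-E_*\|\psi\|^2\ge(1-\delta)Q_s[\psi]+c\|\xi\|^2-\delta K\|\psi\|^2, \tag{C7}
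$$

$$
Q[\chi\Xi]-E_*\|\chi\|^2\le(1+\delta)Q_s[\chi]+\delta K\|\chi\|^2 . \tag{C8}
$$

We have $Q_s[\psi]\ge Q_s[\chi]$. Since $e_1\le C\sqrt\kappa$, we may assume that the constant $c$ in Eq. (C7) exceeds $e_1$. Let $\psi_\perp$ be the part of $\psi$ orthogonal to $f_0\Xi$. For normalized $\psi$ it follows that

$$
Q[\psi]-E_*\ge(1-\delta)\left[e_0+(e_1-e_0)\|\psi_\perp\|^2\right]-\delta K . \tag{C9}
$$

The min-max principle, applied to Eqs. (C8) and (C9), locates the two lowest levels of the sector:

$$
|E_j-E_*-e_j|\le C\sqrt\kappa\,G,\qquad j=0,1 . \tag{C10}
$$

With Eq. (B1) this proves statement (i) for small $\kappa_0$. With Eq. (B5) it proves the ordering of levels in statement (ii), and Eq. (10).

For the lowest state of a sector, Eqs. (C9) and (C10) give $\|\psi_\perp\|^2\le C\sqrt\kappa$. By Eq. (C3), $\Xi$ has weight $1-O(\kappa)$ on $\nu=0$. At $\lambda=-\Lambda$ the rotation $U$ changes the state $\nu=0$ by a squared norm of at most $\sum_n\theta_n^2/4\le CNy^2$. By Eq. (B2), the average of this quantity in $f_0$ is at most $Ce_0/d\le C\sqrt\kappa$.

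In the original frame, the lowest state at $\lambda=-\Lambda$ is therefore the oscillator state $n_0$ centered at $\pi$, with all $Z_n=+1$, up to an error $o(1)$. This identifies the excitation as a plasmon and completes statement (ii).

We will need two operator inequalities, valid in each sector:

$$
Ns^2\le C(H-E_0+G),\qquad Kp^2\le H-E_0+C(G+\kappa). \tag{C11}
$$

The first follows from Eqs. (B2), (C7) and (C10). The second holds in the original frame, where $H\ge Kp^2+V_{\min}$.

## Appendix D: Duration and accuracy of the sweep

### 1. Schedule

Fix a smooth nondecreasing function $f$ on $[0,1]$, with $f(0)=0$, $f(1)=1$, and all derivatives zero at both ends. Starting from $\lambda_0=\Lambda$, put

$$
G_j=G(\lambda_j),\qquad r_j=a\sqrt{G_j/N},\qquad\lambda_{j+1}=\lambda_j-r_j , \tag{D1}
$$

where $a\le1$ is a small constant. The last step is shortened so that it ends at $-\Lambda$. During step $j$ we take $\lambda=\lambda_j-r_jf(u)$, with $u$ running uniformly from $0$ to $1$ in a time $\tau/G_j$, $\tau\ge1$.

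Since $G_j^3\ge\kappa^2/N$, we have $\kappa r_j\le aG_j^2$. Hence $G\le G_j+\sqrt{\kappa r_j}\le2G_j$ throughout the step. The integral of $G^{-3/2}$ over a full step is then at least $cN^{-1/2}/G_j$, and

$$
\sum_j\frac1{G_j}\le C\sqrt N\int_{-\Lambda}^{\Lambda}\frac{d\lambda}{[\kappa\, d(\lambda)]^{3/4}}+\left(\frac N{\kappa^2}\right)^{1/3}\le C\kappa^{-3/4}\sqrt N . \tag{D2}
$$

The total time is thus $T\le C\tau\kappa^{-3/4}\sqrt N$. Because $G_j\le C\sqrt\kappa$, the number of steps is $J\le C\kappa^{-1/4}\sqrt N$.

### 2. Error of one step

We work in the sector $\rho=+1$. Up to an overall phase, the evolution during step $j$ is

$$
i\partial_u\psi=\tau[\mathsf H+f(u)\mathsf B]\psi,\qquad \mathsf H=\frac{H(\lambda_j)-E_0}{G_j},\qquad\mathsf B=\frac{Nr_js}{G_j},
$$

with $E_0$ and $x_*$ evaluated at $\lambda_j$. The operator $\mathsf H$ has a simple lowest eigenvalue $0$ and a gap of at least $c$. The first inequality in Eq. (C11) gives

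$$
\|\mathsf B(\mathsf H+1)^{-1}\|\le Cr_j\sqrt{N/G_j}\le Ca . \tag{D3}
$$

Choose $a$ so small that the Neumann series for $(\mathsf H+f\mathsf B-z)^{-1}$ converges on the circles $|z|=c/4$ and $|z|=c/2$, for all complex $|f|\le2$. The lowest eigenvalue $\varepsilon(f)$, its eigenprojection and the reduced resolvent $R(f)$ are given by contour integrals of this resolvent [22]. They are analytic in $f$, and Cauchy's estimates bound their derivatives independently of $N$ and $j$. The same bounds hold for the normalized real eigenvector $\psi_0$, which obeys $\langle\psi_0,\psi_0'\rangle=0$. Primes now denote derivatives with respect to $u$.

We use the standard adiabatic expansion [23], which we spell out to make its uniformity explicit. Define recursively

$$
\psi_{l+1}=iR\psi_l'+\alpha_{l+1}\psi_0,\qquad \alpha_{l+1}'=-\langle\psi_0,(iR\psi_l')'\rangle,\qquad \alpha_{l+1}(0)=0 .
$$

By induction $\langle\psi_0,\psi_l'\rangle=0$, so that $(\mathsf H+f\mathsf B-\varepsilon)\psi_{l+1}=i\psi_l'$. Also by induction, all derivatives of $\psi_l$ are uniformly bounded and vanish at $u=0$ and $u=1$.

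The vector $\Psi=\sum_{l=0}^k\tau^{-l}\psi_l$ thus equals $\psi_0$ at $u=0$ and is proportional to $\psi_0$ at $u=1$. It satisfies

$$
i\Psi'-\tau(\mathsf H+f\mathsf B-\varepsilon)\Psi=i\tau^{-k}\psi_k' . \tag{D4}
$$

By Duhamel's formula, one step maps the lowest state to the lowest state, up to a phase and an error $C_k\tau^{-k}$. The errors of successive steps at most add, so the total error is at most $C_kJ\tau^{-k}$. Choosing $\tau=(C_kJ/\eta)^{1/k}$ proves statement (iii).

The estimate for one step remains valid if the step is shorter or slower. We may therefore replace every $G_j$ in the schedule by $(\kappa^2/N)^{1/3}$. This uses no knowledge of $\lambda_\pm$ and gives $J\le C_\kappa N^{2/3}$ and $T\le C_\kappa\tau N$, as stated in Sec. III.

### 3. Imperfections

A perturbation $\delta H(t)$, which need not respect the reflection, adds at most $\int\|\delta H\,\Psi\|\,dt$ to the error in Duhamel's formula.

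Phase errors and junction asymmetry have $\|\delta H\|\le CN\zeta$. An offset charge $q(t)$ gives $\delta H=-Kp\,q(t)/e$, apart from a scalar. The recursion above and Eq. (D3) imply $\|\mathsf H\Psi\|\le C_k$. The second inequality in Eq. (C11) then gives $\|Kp\Psi\|\le C_k\sqrt K\le C_kN^{-1/2}$. Together these estimates prove Eq. (12).

## Appendix E: Transfer of the plasmon to a detector

At $\lambda=-\Lambda$ we couple a two-level detector, initially in its ground state, to the bus voltage:

$$
H_{\rm det}=\omega\,\sigma^\dagger\sigma+\beta Kp\,(\sigma+\sigma^\dagger),\qquad0<\beta\le1 . \tag{E1}
$$

Here $\omega$ is the exact excitation energy of statement (ii), and $G\asymp\sqrt\kappa$. The coupling equals $\beta\ell G\,(\ell p)(\sigma+\sigma^\dagger)$. By Eq. (C11), $(\ell p)^2\le(H-E_0)/G+C$. Relative to the level spacing, the coupling is therefore a perturbation of size $\beta\ell\asymp\beta\kappa^{1/4}N^{-1/2}$.

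For $\mathcal P=+1$ the initial state is the ground state of the uncoupled system. By Eqs. (B5) and (C10) it has a gap of at least $cG$. It remains unchanged at all times, up to a phase and an error $O(\beta\ell)$.

For $\mathcal P=-1$, call the two lowest states of the circuit $|0\rangle$ and $|1\rangle$. The initial state $|1\rangle|{\downarrow}\rangle$ is degenerate with $|0\rangle|{\uparrow}\rangle$. By the same equations, all other levels are at least $cG$ away.

The matrix element $\langle0|\ell p|1\rangle$ tends to its nonzero oscillator value as $\kappa\to0$, uniformly in $N$. To see this, first replace $|0\rangle$ by a smoothly truncated oscillator state. This costs $o(1)$, because $\|\ell p|1\rangle\|\le C$. Then let $p$ act to the left and replace $|1\rangle$ in the same way.

Degenerate perturbation theory [22] now shows that the perturbed doublet lies within $O(\beta\ell)$ of the unperturbed one. Its effective Hamiltonian has an off-diagonal element of modulus $\asymp\beta\ell G$, with corrections $O(\beta^2\ell^2G)$. After a time $\asymp1/(\beta\ell G)$ the excitation has moved to the detector, with error $O(\beta\ell)$.

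Taking $\beta=\min(1,c\eta/\ell)$ gives an error of at most $\eta$, in a time of at most $C_\kappa\max(N^{1/2},1/\eta)$.
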